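\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{times}
\usepackage[margin=2.7cm]{geometry}

\title{Injective tests for potential Wadge classes: one, or continuum many.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\pot}{\mathrm{pot}}
\newcommand{\Sig}[1]{\mathbf{\Sigma}^0_{#1}}
\newcommand{\Pii}[1]{\mathbf{\Pi}^0_{#1}}
\newcommand{\Del}[1]{\mathbf{\Delta}^0_{#1}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\XX}{\mathbb{X}}
\newcommand{\YY}{\mathbb{Y}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\HH}{\mathbb{H}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defi}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\begin{document}

\maketitle

\noindent{\footnotesize{\bf Abstract.} For every non-trivial non self-dual Wadge class $\Gamma$ of Borel sets, we characterize the Borel subsets of the plane that are not potentially in $\Gamma$, using continuous injections and graphs of continuous open maps, with no assumption on the sets. One test is enough if $\Gamma$ is invariant under countable modifications; otherwise continuum many are needed. The method also shows that every basis for the analytic graphs of uncountable Borel chromatic number, under injective Borel homomorphisms, has size continuum.}\bigskip

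\centerline{\bf Tests injectifs pour les classes de Wadge potentielles : un seul, ou un continuum.}\bigskip

\noindent{\footnotesize{\bf R\'esum\'e.} Nous obtenons des tests injectifs, valables pour tous les bor\'eliens du plan, pour toute classe de Wadge bor\'elienne non triviale et non auto-duale. Un seul test suffit si la classe est stable par modification d\'enombrable ; sinon il en faut $2^{\aleph_0}$.}\bigskip\smallskip

This paper takes up the Hurewicz-type tests of Lecomte's Note [L1]. For notation and classical facts we refer to [K]. The setting is the following.\bigskip

\noindent{\bf Definitions.} {\it (a) A \emph{Wadge class} consists of the continuous preimages, in zero-dimensional Polish spaces, of a fixed Borel subset of $\omega^\omega$, which is called \emph{complete} for the class. A Borel subset of a product $X\times Y$ of Polish spaces is $\pot(\Gamma)$ if it belongs to $\Gamma$ once $X$ and $Y$ carry suitable finer zero-dimensional Polish topologies.\smallskip

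\noindent (b) A \emph{pair} $(A_0,A_1)$ consists of two disjoint analytic subsets of such a product. It is \emph{$\Gamma$-inseparable} if no $\pot(\Gamma)$ set contains $A_0$ and misses $A_1$. A \emph{homomorphism} from $(B_0,B_1)$ to $(A_0,A_1)$ consists of two maps $u,v$ between the factors such that $(u\times v)[B_\varepsilon]\subseteq A_\varepsilon$ for $\varepsilon\in2$. We write $(B_0,B_1)\sqsubseteq(A_0,A_1)$ if $u$ and $v$ can be continuous injections.\smallskip

\noindent (c) A \emph{basis} for $\Gamma$ is a family of $\Gamma$-inseparable pairs having a member $\sqsubseteq$-below each $\Gamma$-inseparable pair.}\bigskip

Thus a Borel set $A$ is not $\pot(\Gamma)$ exactly when $(A,\neg A)$ is $\Gamma$-inseparable. Inseparability passes from the source to the target of any Borel homomorphism. Throughout, $\Gamma$ is a Wadge class different from its dual class $\check\Gamma$, from $\{\emptyset\}$, and from the dual of $\{\emptyset\}$. In particular it contains the clopen sets.

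The tests of [L1] are made of graphs of continuous open maps, and are embedded by continuous injections. They apply to the differences of open sets when $A$ is $\pot(\Sig3)$ and $\pot(\Pii3)$, and to $\Pii2$ when $A$ has countable vertical sections. Lecomte later found in [L4] a test for every Wadge class and all pairs, but with maps that need not be injective. Debs showed that injectivity can be had for $\Sig\xi$ and $\Pii\xi$ when $\xi\geq3$, and this extends to the non self-dual classes of level at least three. For the Borel classes of rank one or two it fails (see [L3], [L4], and the introduction of [LZa]). Lecomte and Zamora [LZa] recovered it for the first classes under acyclicity or local countability assumptions.

We prove three things. First, injective tests made of graphs exist for every $\Gamma$ and every pair (Theorem \ref{main}). In particular, Theorem 2.1 of [L1] is true without its complexity hypothesis. Second, the least size of a basis for $\Gamma$ is always $1$ or $2^{\aleph_0}$, and a simple closure property of $\Gamma$ decides which (Theorem \ref{size}). Third, the analytic graphs of uncountable Borel chromatic number have no basis of size less than $2^{\aleph_0}$, and no antichain basis, under injective Borel homomorphisms (Theorem \ref{graphs}). This answers Questions (1) and (3) of Lecomte and Zelen\'y [LZe], the first of which is due to Kechris and Marks [KM]. It was shown in [LZe] that there is no finite basis.

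\section{Partial uniformization with witnesses.}

As in [L1], a $G_\delta$ set is \emph{almost open} if it is a dense subset of an open set. A map between Polish spaces is \emph{category preserving} if it is continuous and preimages of meager sets are meager. For a continuous map, this means that images of nonempty open sets are somewhere dense. Continuous open maps are category preserving, and a routine category argument gives a converse.

\begin{lem}\label{open}
Let $Z$ be a Polish space, and let $\varphi_j:P_j\to Z$ be countably many category preserving maps with almost open domains $P_j\subseteq Z$. There is a dense $G_\delta$ set $Z_*\subseteq Z$ such that each $P_j\cap Z_*$ is clopen in $Z_*$, and $\varphi_j$ restricts to an open map from this set onto a clopen subset of $Z_*$.
\end{lem}

\begin{proof}
Let $W$ be open in $P_j$, and let $H$ be a dense $G_\delta$ subset of $Z$. Then $\overline{\varphi_j[W]}\setminus\varphi_j[W\cap H]$ is meager. Otherwise, having the Baire property, it is comeager in a nonempty open set $V\subseteq\overline{\varphi_j[W]}$, and the nonmeager set $W\cap H\cap\varphi_j^{-1}(V)$ has a meager image.

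Now let $W$ range over a countable basis of $P_j$ containing $P_j$. Choose a dense $G_\delta$ set $H_0$ missing the sets $\overline{P_j}\setminus P_j$ and the boundaries of the sets $\overline{\varphi_j[W]}$. Choose a dense $G_\delta$ set $H_{k+1}\subseteq H_k$ missing the sets $\varphi_j^{-1}(Z\setminus H_k)$ and $\overline{\varphi_j[W]}\setminus\varphi_j[W\cap H_k]$. Put $Z_*:=\bigcap_kH_k$. Then $P_j\cap Z_*$ is clopen in $Z_*$ and is mapped into $Z_*$. If $y\in Z_*$, each $H_k$ is dense in the Polish space $\varphi_j^{-1}(\{y\})$, hence so is $Z_*$. Therefore $\varphi_j[W\cap Z_*]=\overline{\varphi_j[W]}\cap Z_*$, which is clopen in $Z_*$.
\end{proof}

The next lemma is the source of our injections.

\begin{lem}\label{factor}
Let $X$ be Polish, and let $f:2^\omega\to X$ be continuous and constant on no nonempty open set. There are a dense $G_\delta$ set $\Omega\subseteq2^\omega$, a perfect zero-dimensional Polish space $Z$, a category preserving map $p:\Omega\to Z$ and a continuous injection $u:Z\to X$ such that $f=u\circ p$ on $\Omega$.
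\end{lem}

\begin{proof}
For each basic clopen set $N\subseteq 2^\omega$, take a maximal disjoint family of Borel sets $B\subseteq X$ such that $f^{-1}(B)$ is nonmeager and $f^{-1}(B)\cap N$ is meager. It is countable; let $X_N$ be the complement of its union. Then $N\setminus f^{-1}(X_N)$ is meager. Moreover, if $B\subseteq X_N$ is Borel and $f^{-1}(B)$ is nonmeager, then $f^{-1}(B)\cap N$ is nonmeager.

Take a finer zero-dimensional Polish topology $\tau$ on $X$ making the $X_N$ clopen. Take a dense $G_\delta$ set $\Omega$ on which $f$ is $\tau$-continuous, with $f[N\cap\Omega]\subseteq X_N$ for all $N$. Let $Z$ be the $\tau$-closure of $f[\Omega]$, with the topology $\tau$, let $p:=f|\Omega$, and let $u$ be the inclusion. If a $\tau$-open set $B$ meets $X_N\cap Z$, then $f^{-1}(B\cap X_N)$ is nonmeager, so it meets $N\cap\Omega$. Thus $p[N\cap\Omega]$ is dense in $X_N\cap Z$, and $p$ is category preserving. An isolated point of $Z$ would have a closed nonmeager preimage under $f$, which is excluded.
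\end{proof}

When $W$ is a $G_\delta$ subset of $Z\times Z'$ and $p,q$ are the projections, the following result is essentially Theorem 1.5 of [L1], proved in [L2]. Here $W$ is an arbitrary space of witnesses, whose image in $Z\times Z'$ is merely analytic.

\begin{thm}\label{unif}
Let $W$ be a nonempty Polish space, $Z,Z'$ zero-dimensional Polish spaces, and $p:W\to Z$, $q:W\to Z'$ category preserving. After possibly exchanging $(Z,p)$ and $(Z',q)$, there are a nonempty almost open set $P\subseteq Z$ and a continuous map $\sigma:P\to W$ such that $p\circ\sigma=\mathrm{Id}_P$ and $q\circ\sigma$ is category preserving.
\end{thm}

\begin{proof}
By Lemma \ref{open}, applied in the sum of the three spaces, we may assume that $p$ and $q$ are open. Fix complete metrics for which they are $1$-Lipschitz. It is enough to find a nonempty family $\mathcal O$ of nonempty open subsets of $W$ with the following property, or with the symmetric one.
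\begin{quote}
$(*)$ For $O\in\mathcal O$ and $\epsilon>0$, there are countably many $O_n\in\mathcal O$ of diameter less than $\epsilon$, with $\overline{O_n}\subseteq O$, such that the $p[O_n]$ are pairwise disjoint, $\bigcup_np[O_n]$ is dense in $p[O]$, and $\bigcup_nq[O_n]$ is dense in $q[O]$.
\end{quote}
Indeed, iterating $(*)$ gives a tree of sets $O_s$, of diameter less than $2^{-|s|}$ if $s\neq\emptyset$. The set $P:=\bigcap_k\bigcup_{|s|=k}p[O_s]$ is a dense $G_\delta$ subset of $p[O_\emptyset]$. Each $x\in P$ determines a branch; let $\sigma(x)$ be the point common to the $O_s$ along it. Then $\sigma$ is continuous, $p\circ\sigma=\mathrm{Id}_P$, and the nonempty sets $P\cap p[O_s]$ form a basis of $P$. Let $V\subseteq Z'$ be dense and open, and fix $s$. The sets $q[O_t]$ with $t\supseteq s$ and $|t|=k$ have a dense union in $q[O_s]$, so one of them lies in $V$ if $k$ is large. Then $q\circ\sigma$ maps $P\cap p[O_t]$ into $V$. So $(q\circ\sigma)^{-1}(V)$ is dense, as required.

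Call a nonempty open set $O\subseteq W$ \emph{tight} if for each nonempty open $U\subseteq p[O]$ there is a nonempty open $V\subseteq q[O]$ with $O\cap q^{-1}(V)\subseteq p^{-1}(U)$. Given $O$ and $\epsilon$, call a set \emph{small} if its diameter is less than $\epsilon$ and its closure lies in $O$.\smallskip

\noindent\emph{Case 1: every nonempty open set contains a tight set.} Let $\mathcal O$ be the family of tight sets. Given $O$ and $\epsilon$, take a maximal family of small tight sets $O_n$ with pairwise disjoint $q$-images. By maximality, $\bigcup_nq[O_n]$ is dense in $q[O]$. If $U\subseteq p[O]$ is nonempty and open, the set $V$ given by tightness meets some $q[O_n]$, so $U$ meets $p[O_n]$. This is $(*)$ with $p$ and $q$ exchanged.\smallskip

\noindent\emph{Case 2: some nonempty open set contains no tight set.} Let $\mathcal O$ be the family of its nonempty open subsets. If $O\in\mathcal O$ and $U_0\subseteq p[O]$ is nonempty and open, then there is a nonempty clopen $U\subseteq U_0$ such that $q[O\setminus p^{-1}(U)]$ is dense in $q[O]$. Indeed, $O':=O\cap p^{-1}(U_0)$ is not tight, which gives such a $U$ with $q[O'\setminus p^{-1}(U)]$ dense in $q[O']$.

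Given $O$ and $\epsilon$, enumerate a basis $(V_n)$ of nonempty open subsets of $q[O]$, and put $O^0:=O$. Suppose that $O^n\subseteq O$ is open and $q[O^n]$ is dense in $q[O]$. Choose a small nonempty open set $O'_n\subseteq O^n\cap q^{-1}(V_n)$. Then choose a nonempty clopen set $U_n\subseteq p[O'_n]$ such that $O^{n+1}:=O^n\setminus p^{-1}(U_n)$ still has a dense image in $q[O]$. The sets $O_n:=O'_n\cap p^{-1}(U_n)$ have pairwise disjoint $p$-images, and $q[O_n]\subseteq V_n$. Extending them to a maximal family of small nonempty open sets with pairwise disjoint $p$-images gives $(*)$.
\end{proof}

\section{Application to arbitrary non self-dual classes.}

Let $K:=\omega^{\leq\omega}$, with the topology generated by the sets $K_s:=\{b\in K\mid s\subseteq b\}$, for $s\in\omega^{<\omega}$, and their complements. This is a Cantor space, in which $\omega^{<\omega}$ is dense and $\omega^\omega$ has its usual topology. We write $sn$ for $s^\frown n$. Fix $\ell:\omega\to\omega$ taking every value infinitely often, and call $\ell(n)$ the \emph{label} of $n$. A set $C\subseteq K$ is \emph{invariant} if the truth of $b\in C$ depends only on $\ell\circ b$.

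We use the following theorem of Wadge and Van Wesep (see [CMM]). There is $\mathcal D\subseteq\mathcal P(\omega)$ such that the $\Gamma$ subsets of $\omega^\omega$ are exactly the sets $\{x\mid\{i\mid x\in U_i\}\in\mathcal D\}$, with $(U_i)$ a sequence of open sets. The same description then holds in every zero-dimensional Polish space, by embedding it in $\omega^\omega$. In particular, $\Gamma$ has the \emph{extension property}: a $\Gamma$ subset of a Polish subspace of such a space is the trace of a $\Gamma$ subset of the whole space.

\begin{lem}
There is an invariant set $C\subseteq K$ in $\check\Gamma\setminus\Gamma$.
\end{lem}

\begin{proof}
Let $D\subseteq\omega^\omega$ be $\check\Gamma$-complete, obtained from open sets $U_i$ by the operation describing $\check\Gamma$. Apply that operation to the invariant open sets $\bigcup\{K_s\mid N_{\ell\circ s}\subseteq U_i\}$. The result $C\in\check\Gamma$ satisfies $C\cap\omega^\omega=\{b\in\omega^\omega\mid\ell\circ b\in D\}$. So $D$ is a continuous preimage of $C$, and $C\notin\Gamma$.
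\end{proof}

An \emph{elementary graph} in $Z\times Z'$ is the graph of a continuous open surjection from a nonempty clopen subset of $Z$ onto a clopen subset of $Z'$, or the transpose of such a graph from $Z'$ to $Z$. It is closed, and both projections are open on it. Hence any product of two dense $G_\delta$ sets is dense in it.

\begin{defi}
Let $Z,Z'$ be perfect zero-dimensional Polish spaces, with a complete compatible metric $d$ on $Z\times Z'$. A \emph{system} is a family $(R_s,G_s)_{s\in\omega^{<\omega}}$ such that

\smallskip\noindent (S1) $R_s\subseteq Z\times Z'$ is clopen and $G_s\subseteq R_s$ is an elementary graph;

\noindent (S2) $R_{sn}\subseteq R_s$, $\mathrm{diam}(R_{sn})\leq2^{-|s|-n}$ and $d(R_{sn},G_s)\leq2^{-n}$;

\noindent (S3) if an open set $O$ meets $G_s$ and $i\in\omega$, then $R_{sn}\subseteq O$ for some $n$ with label $i$.

\smallskip\noindent For $b\in\omega^\omega$, let $G_b$ be the singleton $\bigcap_kR_{b|k}$. For $C\subseteq K$, put $F_C:=\bigcup_{b\in C}G_b$, and put $F:=F_K$. The system is \emph{separated} if, for each $s$, the sets $G_s,R_{s0},R_{s1},\dots$ are pairwise disjoint.
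\end{defi}

In a separated system the $G_b$ are pairwise disjoint. The map $\pi:F\to K$ equal to $b$ on $G_b$ is then continuous, since $\pi^{-1}(K_s)=F\cap R_s$.

Call a sequence $(z_n)$ in $G_s$ \emph{spread} if each nonempty open subset of $G_s$ contains $z_n$ for infinitely many $n$ of each label. Conditions (S2) and (S3) hold at $s$ as soon as, for some spread sequence,
\begin{equation}\label{spread}
R_{sn}\subseteq R_s\cap B(z_n,2^{-|s|-n-1})\quad\text{for all }n.
\end{equation}
Part (b) of the next lemma plays the role of Lemma 2.4 of [L4].

\begin{lem}\label{copy}
Let $(R_s,G_s)$ be a system, and $O$ an open set meeting $G_\emptyset$.

\smallskip\noindent (a) The set $F$ is closed.

\noindent (b) Let $P$ be a $G_\delta$ set such that each $P\cap G_s$ is dense in $G_s$. There are a continuous map $\zeta:K\to P\cap O$ and a map $e:K\to K$ with $\zeta(b)\in G_{e(b)}$ and $\ell\circ e(b)=\ell\circ b$ for all $b$.

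\noindent (c) Let $C_0,C_1\subseteq K$ be invariant. If no $\Gamma$ set contains $C_0$ and misses $C_1$, then no $\pot(\Gamma)$ set contains $F_{C_0}\cap O$ and misses $F_{C_1}\cap O$.
\end{lem}

\begin{proof}
(a) Let $z_k\in G_{b_k}$ tend to $z$. We may assume that $b_k\to b$ in $K$. If $b$ is infinite, then $z$ is in every $R_{b|j}$. If $b$ is finite, then $d(z_k,G_b)\to0$ by (S2). In both cases $z\in G_b$.

(b) Write $P=\bigcap_kP_k$ with $P_k$ open. Put $e(\emptyset):=\emptyset$ and pick $\zeta(\emptyset)\in G_\emptyset\cap P\cap O$. Given $e(s)$ and $\zeta(s)$, use (S3) to choose $e(sn)=e(s)m$ with $\ell(m)=\ell(n)$ and $R_{e(sn)}\subseteq O\cap P_{|s|}\cap B(\zeta(s),2^{-n})$. Pick $\zeta(sn)\in G_{e(sn)}\cap P$. For infinite $b$, put $e(b):=\bigcup_ke(b|k)$ and let $\zeta(b)$ be the point of $G_{e(b)}$. As $\zeta[K_s]\subseteq R_{e(s)}$ for all $s$, the map $\zeta$ is continuous and takes its values in $P\cap O$.

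(c) A finer Polish topology agrees with the original one on a dense $G_\delta$ set. So a $\pot(\Gamma)$ set $S$ has a $\Gamma$ trace on a product $P$ of two dense $G_\delta$ sets. If $S$ separated the two sets, then $\zeta^{-1}(S)\in\Gamma$ would separate $C_0$ from $C_1$.
\end{proof}

We need one particular system, a variant of the frames of [L4]. Define binary words by
$$a_\emptyset=a'_\emptyset:=\emptyset,\qquad a_{sn}:=a_sw_{s,n}0,\qquad a'_{sn}:=a'_sw_{s,n}1.$$
We choose the $w_{s,n}$ so that, for all $s$ and $i$, every binary word is extended by some $w_{s,n}$ with $\ell(n)=i$. Padding them with zeros, we also arrange that $|w_{s,n}|\geq n$ and that the lengths $|a_s|$ are pairwise distinct. The \emph{standard system}, in $2^\omega\times2^\omega$, is
$$\bR_s:=N_{a_s}\times N_{a'_s},\qquad\bG_s:=\{(a_s\gamma,a'_s\gamma)\mid\gamma\in2^\omega\}.$$
It is separated. We write $\bF$ and $\bF_C$ for the associated sets. If $b$ is infinite, the two coordinates of the point of $\bG_b$ differ infinitely often.

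The set $\bF$ is the body of the tree $\cT$ made of the $(a_sw,a'_sw)$, $w\in2^{<\omega}$. We call such an element an \emph{edge of type} $s$. The type is unique, and it can only be extended when the edge is extended. View the $l$-th level $\cT_l$ as a bipartite graph between a left and a right copy of $2^l$. Then $\cT_{l+1}$ consists of two disjoint copies of $\cT_l$ and at most one more edge, $(a_s,a'_s)$ with $|a_s|=l+1$, which joins the two copies. So each $\cT_l$ is acyclic.

\begin{thm}[Lecomte {[L4]}, Theorem 1.8(1)]\label{lec}
Let $T$ be a tree on $2\times2$ whose levels are acyclic bipartite graphs. Let $S$ be a $\check\Gamma$ subset of $[T]$ such that $(S,[T]\setminus S)$ is $\Gamma$-inseparable in $2^\omega\times2^\omega$. Then $(S,[T]\setminus S)$ has a continuous homomorphism to every $\Gamma$-inseparable pair.
\end{thm}

The theorem is stated in [L4] for trees ``with suitable levels''. These include the trees above, because a cycle in the line graph of a forest consists of edges through one vertex. By Lemma \ref{copy}(c), it applies to $S=\bF_C$ for every invariant $C\in\check\Gamma\setminus\Gamma$. Our first main result is the following.

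\begin{thm}\label{main}
Let $C\subseteq K$ be an invariant set in $\check\Gamma\setminus\Gamma$. For all Polish spaces $X,Y$ and all disjoint analytic sets $A_0,A_1\subseteq X\times Y$, exactly one of the following holds.

\smallskip\noindent (a) Some $\pot(\Gamma)$ set contains $A_0$ and misses $A_1$.

\noindent (b) There are a system in a product $Z\times Z'$ and continuous injections $u:Z\to X$, $v:Z'\to Y$ such that $(u\times v)[F_C]\subseteq A_0$ and $(u\times v)[F_{K\setminus C}]\subseteq A_1$.
\end{thm}

The plan of applying a non-injective dichotomy first and uniformizing afterwards is used for digraphs in Theorem 1.7 of [LZe].

\begin{proof}
By Lemma \ref{copy}(c), the two conditions exclude each other. Suppose that (a) fails. Theorem \ref{lec} gives a continuous homomorphism $(f,g)$ from $(\bF_C,\bF_{K\setminus C})$ to $(A_0,A_1)$.

Suppose that $f$ has constant value $x$ on a nonempty open set $U$. Let $B$ be a Borel set separating the sections $(A_0)_x$ and $(A_1)_x$. The potentially clopen set $2^\omega\times g^{-1}(B)$ separates $\bF_C$ from $\bF_{K\setminus C}$ inside $U\times2^\omega$. As this open set meets the diagonal $\bG_\emptyset$, Lemma \ref{copy}(c) is contradicted. The same argument applies to $g$. So Lemma \ref{factor} gives $\Omega,Z,p,u$ for $f$, and $\Omega',Z',q,v$ for $g$.

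For $t\in\omega^{<\omega}$, put $W_t:=\bG_t\cap(\Omega\times\Omega')$. The maps $(\alpha,\beta)\mapsto p(\alpha)$ and $(\alpha,\beta)\mapsto q(\beta)$ are category preserving on $W_t$. By Theorem \ref{unif}, $(p\times q)[W_t]$ contains the graph, or the transposed graph, of a category preserving map with nonempty almost open domain. Lemma \ref{open}, applied in the sum of $Z$ and $Z'$, gives dense $G_\delta$ sets $Z_*\subseteq Z$ and $Z'_*\subseteq Z'$ such that the traces $H_t$ of all these graphs on $Z_*\times Z'_*$ are elementary. We claim:
\begin{quote}
if an open set $O\subseteq Z\times Z'$ meets $H_t$ and $i\in\omega$, then $H_{tm}\subseteq O$ for some $m$ with label $i$.
\end{quote}
Indeed, $(p\times q)^{-1}(O)$ is the trace on $\Omega\times\Omega'$ of an open set meeting $\bG_t$. By (S3), it contains some $W_{tm}$ with $\ell(m)=i$.

We now build a system in $Z_*\times Z'_*$, with $G_s=H_{e(s)}$ and $\ell\circ e(s)=\ell\circ s$. Start with $e(\emptyset):=\emptyset$ and $R_\emptyset:=Z_*\times Z'_*$. Given $G_s\subseteq R_s$, choose a spread sequence $(z_n)$ in $G_s$ and clopen neighbourhoods $R_{sn}$ of the $z_n$ satisfying (\ref{spread}). The claim gives $e(sn)=e(s)m$ with $\ell(m)=\ell(n)$ and $H_{e(sn)}\subseteq R_{sn}$.

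We have $(u\times v)[G_b]\subseteq(f\times g)[\bG_{e(b)}]$ for finite $b$. By continuity, this also holds for infinite $b$, with $e(b):=\bigcup_ke(b|k)$. Since $C$ is invariant, (b) holds for $Z_*$ and $Z'_*$.
\end{proof}

Let us return to the classes of [L1]. For $1\leq\xi<\omega_1$, let $T_\xi$ be the well-founded tree used there, and $r$ its ordinal assignment. Thus $r(\emptyset)=\xi$, and $s$ is terminal if $r(s)=0$. If $r(s)=\theta+1$, then $r(sn)=\theta$ for all $n$. If $r(s)$ is a limit, then $(r(sn))_n$ is a strictly increasing cofinal sequence of odd ordinals. Note that $r(s)$ is even exactly when $|s|$ and $\xi$ have the same parity. Let $\Gamma_\xi$ be $D_\xi(\Sig1)$ if $\xi$ is even, and $\check D_\xi(\Sig1)$ if $\xi$ is odd. For the pair $(A,\neg A)$, the next statement is Theorem 2.1 of [L1], now for an arbitrary Borel set $A$.

\begin{cor}
A pair $(A_0,A_1)$ is $\Gamma_\xi$-inseparable if and only if there are perfect zero-dimensional Polish spaces $Z,Z'$, elementary graphs $(G_s)_{s\in T_\xi}$ in $Z\times Z'$ and continuous injections $u,v$ with the following properties. If $B_\varepsilon$ is the union of the $G_s$ with $r(s)$ of parity $\varepsilon$, then $\overline{B_0}=B_0\cup B_1$ and $(u\times v)[B_\varepsilon]\subseteq A_\varepsilon$; and $G_s=\overline{\bigcup_nG_{sn}}\setminus\bigcup_nG_{sn}$ whenever $r(s)>0$.
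\end{cor}

\begin{proof}
The $\Gamma_\xi$ sets are the sets $\{z\mid\nu(z)\text{ is odd}\}$, where $\nu$ takes its values in $\xi+1$ and each set $\{\nu\leq\eta\}$ is open.

Suppose that the graphs exist and that a $\pot(\Gamma_\xi)$ set separates $B_0$ from $B_1$. On a product $P$ of dense $G_\delta$ sets, it is given by such a $\nu$. We show by induction on $r(s)$ that $\nu(z)>r(s)$ for $z\in G_s\cap P$, which is absurd for $s=\emptyset$. If $r(s)>0$, every neighbourhood of $z$ meets $G_{sn}\cap P$ for infinitely many $n$. So $\nu(z)\geq r(s)$ in all cases, and these two ordinals have different parities.

For the converse, let $\tau(b)$ be the longest initial segment of $\ell\circ b$ lying in $T_\xi$. The set $C:=\{b\in K\mid r(\tau(b))\text{ is even}\}$ is invariant and in $\check\Gamma_\xi$. The same induction, on the finite $b$ with $\ell\circ b\in T_\xi$, shows that $C\notin\Gamma_\xi$. Let $(R'_t,G'_t)$, $u$ and $v$ be given by Theorem \ref{main}. For $s\in T_\xi$ we put $G_s:=G'_{e(s)}$, where $e(\emptyset):=\emptyset$ and $e$ is defined as follows. If $r(s)>0$, take a spread sequence $(z_n)$ in $G_s$, and choose $e(sn)=e(s)m$ with $\ell(m)=n$ and $R'_{e(sn)}\subseteq B(z_n,2^{-n})$.

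As $\ell\circ e(s)=s$, we have $(u\times v)[B_\varepsilon]\subseteq A_\varepsilon$. In particular $G_s$ misses every $G_{sn}$. Also $\overline{\bigcup_nG_{sn}}=G_s\cup\bigcup_nG_{sn}$. By induction on $r(s)$, the set $\bigcup_{t\supseteq s}G_t$ is closed, and the $G_t$ with $t\supseteq s$ terminal have a dense union in it. So $\overline{B_0}=B_0\cup B_1$.
\end{proof}

Theorem 2.5 of [L1] also extends to all Borel sets, provided the two coordinates may be exchanged.

\begin{cor}
A Borel set $A\subseteq X\times Y$ is not $\pot(\Pii2)$ if and only if the following holds, with $B$ equal to $A$ or to its transpose. There are nonempty perfect zero-dimensional Polish spaces $Z,Z'$, continuous injections $u,v$, dense open sets $D_n\subseteq Z$ and continuous open maps $f_n:D_n\to Z'$ such that, for each $x\in\bigcap_nD_n$, the set $E_x:=\{f_n(x)\mid n\in\omega\}$ has no isolated point, $\overline{E_x}\setminus E_x\approx\omega^\omega$, and $E_x=(u\times v)^{-1}(B)_x\cap\overline{E_x}$.
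\end{cor}

\begin{proof}
Suppose that these objects exist and that $(u\times v)^{-1}(B)$ is $G_\delta$ on a product $\Omega\times\Omega'$ of dense $G_\delta$ sets. For $x\in\Omega\cap\bigcap_nf_n^{-1}(\Omega')$, the set $E_x$ is a countable $G_\delta$ without isolated points, contradicting Baire's theorem.

Conversely, apply Theorem \ref{main} with $C=\omega^{<\omega}$. Call $t$ \emph{good} if $G_t$ is the graph of a map from a clopen subset of $Z$ to $Z'$. After transposing if necessary, there is a good $t_0$ such that every $t\supseteq t_0$ has a good extension. Let $t\supseteq t_0$, and let $O$ be an open set meeting $G_t$. Then some good $t'\supsetneq t$ satisfies $R_{t'}\subseteq O\setminus G_t$. Indeed, take $R_{tm}\subseteq O$ and an infinite $b\supseteq tm$. The point of $G_b$ is not in $G_t$, since its image is outside $B$. So we can take for $t'$ a good extension of a long initial segment of $b$.

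Using this and (\ref{spread}), we extract a system in which each $G_s$ is the graph of a map $f_s$ from a clopen subset of $Z$ to $Z'$, $G_{sn}\cap G_s=\emptyset$, and $F\cap(u\times v)^{-1}(B)=\bigcup_sG_s$. By (S3), for $\epsilon>0$, the $x$ for which some $f_{sn}(x)$ is $\epsilon$-close to $f_s(x)$ form a dense open subset of $\mathrm{dom}(f_s)$. So $(\bigcup_sG_s)_x$ has no isolated point for comeager many $x$. Replace $Z$ by $\mathrm{dom}(f_\emptyset)$, and extend each $f_s$ by $f_\emptyset$ outside its domain. Then restrict these maps to dense open sets whose intersection lies in that comeager set. The last equality of the statement holds because $F$ is closed. The homeomorphism with $\omega^\omega$ follows from the Alexandrov--Urysohn theorem.
\end{proof}

\section{The classes with a single injective test.}

Theorem \ref{main} provides a basis made of systems. We now determine how small a basis can be. Say that $\Gamma$ is \emph{stable} if $A\,\triangle\,S\in\Gamma$ whenever $A\subseteq2^\omega$ is in $\Gamma$ and $S\subseteq2^\omega$ is countable. Clearly $\Gamma$ is stable if and only if $\check\Gamma$ is.

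\begin{thm}\label{size}
(a) If $\Gamma$ is stable, then it has a basis with one element. More precisely, let $D\subseteq\omega^\omega$ be $\check\Gamma$-complete and $C:=\omega^{<\omega}\cup\{b\in\omega^\omega\mid\ell\circ b\in D\}$. A pair $(A_0,A_1)$ is $\Gamma$-inseparable if and only if $(\bF_C,\bF_{K\setminus C})\sqsubseteq(A_0,A_1)$.

\smallskip\noindent (b) If $\Gamma$ is not stable, then every basis for $\Gamma$ has size $2^{\aleph_0}$. This remains true if $\sqsubseteq$ is defined with Borel injections.
\end{thm}

Part (b) is proved in Section 4. We begin with two reformulations of stability.

\begin{lem}\label{stable}
Let $D'\subseteq\omega^\omega$ be $\Gamma$-complete, $C^-:=\{b\in\omega^\omega\mid\ell\circ b\in D'\}$ and $C^+:=C^-\cup\omega^{<\omega}$. The following are equivalent.

\smallskip\noindent (1) $\Gamma$ is stable.

\noindent (2) $C^-$ and $C^+$ are $\Gamma$ subsets of $K$.

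\noindent (3) In every zero-dimensional Polish space, $A\cup S$ and $A\setminus S$ are in $\Gamma$ if $A\in\Gamma$ and $S\in\Sig2$.
\end{lem}

\begin{proof}
The extension property gives (1)$\Rightarrow$(2), and (3)$\Rightarrow$(1) is clear. Assume (2). Write $A=\varphi^{-1}(D')$ with $\varphi$ continuous, and $\neg S=\bigcap_k\bigcup_mP_{k,m}$, where the $P_{k,m}$ are clopen and increase with $m$. Let $\psi(x)(k)$ be the least $m$ with $\ell(m)=\varphi(x)(k)$ and $x\in P_{k,m}$; the sequence $\psi(x)$ stops at the first $k$ for which there is no such $m$. Each $\psi^{-1}(K_s)$ is clopen, so $\psi$ is continuous. Finally, $\psi^{-1}(C^+)=A\cup S$ and $\psi^{-1}(C^-)=A\setminus S$.
\end{proof}

The classes $\Sig\xi$ and $\Pii\xi$ are stable for $\xi\geq3$, so part (a) contains the theorem of Debs. The class $D_\eta(\Sig2)$ is stable for $\eta\geq\omega$: since $2+\eta=\eta$, an $F_\sigma$ set can be inserted at the bottom of a difference, with either parity. On the other hand, (3) shows that a stable class contains all finite differences of $F_\sigma$ sets. Thus \emph{$D_\eta(\Sig2)$, for $\eta\geq1$, has a single injective test if and only if $\eta$ is infinite}, and none of the classes of [L1] has one.

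In dimension one, a closure property of this kind yields injective reductions in Steel's paper [S], by an argument of Harrington. Below, the label $0$ provides the room needed to separate points.

\begin{proof}[Proof of Theorem \ref{size}(a)]
The set $C$ is invariant and not in $\Gamma$, so $(\bF_C,\bF_{K\setminus C})$ is $\Gamma$-inseparable. Let $(A_0,A_1)$ be $\Gamma$-inseparable. For $b\in K$, let $\rho(b)$ be obtained from $\ell\circ b$ by deleting the zeros and subtracting $1$ from the other terms. Put
$$C':=\{b\in\omega^\omega\mid\rho(b)\text{ is finite or }\rho(b)\in D\}.$$
This set is invariant, and not in $\Gamma$ since $D$ reduces to it. The map $\rho$ is continuous on the $G_\delta$ set where it is infinite. So $C'\in\check\Gamma$, by the extension property and Lemma \ref{stable}(3). Theorem \ref{lec} gives a continuous homomorphism $(f,g)$ from $(\bF_{C'},\bF_{K\setminus C'})$ to $(A_0,A_1)$. Call an extension of $t\in\omega^{<\omega}$ \emph{neutral} if all its new terms have label $0$.\smallskip

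\noindent\emph{Claim. If $(c,c')$ is an edge of type $t$, then there are $\gamma,\gamma'\in2^\omega$ and a finite neutral extension $t'$ of $t$ with $(c\gamma',c'\gamma)\in\bG_{t'}$ and $f(c\gamma')\neq f(c\gamma)$.}\smallskip

By (S3), $t$ has an infinite neutral extension $b$ such that the point of $\bG_b$ has the form $(c\gamma'',c'\gamma)$. This point is sent into $A_0$, since $b\in C'$. The point $(c\gamma,c'\gamma)\in\bG_t$ is sent into $A_1$. So $f(c\gamma'')\neq f(c\gamma)$. For large $k$ there is $\gamma_k$ with $(c\gamma_k,c'\gamma)\in\bG_{b|k}$, and $\gamma_k\to\gamma''$. The claim follows by continuity. The symmetric claim holds for $g$.\smallskip

A \emph{configuration} of level $l$ consists of maps $U,U':2^l\to2^L$, for some $L$, such that $U\times U'$ sends $\cT_l$ into $\cT_L$. Let $e=(a,a')\in\cT_l$, and let $w,w'$ be words such that $(U(a)w,U'(a')w')$ is an edge. By acyclicity, the two ends of $e$ lie in different components of $\cT_l\setminus\{e\}$. Append $w$ to the words of all vertices in the component of $a$, and $w'$ to all other words. This \emph{move at $e$} gives a new configuration, in which the images of the other edges keep their types. It has two uses.

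\smallskip\noindent (i) By (S3), we can extend the type of the image of $e$ by one term with any prescribed label.

\smallskip\noindent (ii) Given left vertices $a\neq a_1$, we can make $f[N_{U(a)}]$ and $f[N_{U(a_1)}]$ disjoint while extending types only neutrally. Choose an edge $e=(a,a')$ such that $a$ and $a_1$ are not connected in $\cT_l\setminus\{e\}$: the first edge of the path from $a$ to $a_1$ if there is one, and $(a,a)$ otherwise. Apply the claim to $(c,c'):=(U(a),U'(a'))$. One of $f(c\gamma)$, $f(c\gamma')$ differs from $f(U(a_1)\gamma)$. Make the move with $w':=\gamma|k$ and, accordingly, $w:=\gamma|k$ or $w:=\gamma'|k$, for $k$ large. Right vertices are separated under $g$ in the symmetric way.\smallskip

We construct configurations $(U_l,U'_l)$ of level $l$ such that an edge of type $s$ always has an image of some type $t$ with $\rho(t)=\ell\circ s$. At level $0$ we take empty words. To pass to level $l+1$, first give each vertex the word of its predecessor. At most one edge now violates the requirement: it has type $sn$, and its restriction has type $s$. We repair it by (i), with the label $\ell(n)+1$. We then apply (i) with the label $0$ to every edge, and (ii) to any two vertices on the same side.

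Put $\varphi(\alpha):=\bigcup_lU_l(\alpha|l)$ and $\varphi'(\beta):=\bigcup_lU'_l(\beta|l)$. The maps $u:=f\circ\varphi$ and $v:=g\circ\varphi'$ are continuous, and injective by (ii). Let $(\alpha,\beta)\in\bG_b$. The types of the images of the edges $(\alpha|l,\beta|l)$ increase strictly to some $b'\in\omega^\omega$ with $\rho(b')=\ell\circ b$, and $(\varphi(\alpha),\varphi'(\beta))\in\bG_{b'}$. As $b\in C\Leftrightarrow b'\in C'$, the maps $u,v$ form a homomorphism.
\end{proof}

\section{Bases of size continuum.}

The obstruction to injectivity found in [L3] is a sequence of open maps satisfying $g_m\circ g_n=g_m$ for $m<n$. Maps of this kind, obtained by reindexing coordinates, also give the infinite family of incompatible digraphs in [LZe]. We use longer relations whose length depends on their first index, as in the Schreier family, and we show that these lengths can be read from any subobject.

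Let $\omega_+:=\omega\setminus\{0\}$ and $I:=\omega_+^{<\omega}$. A \emph{Schreier sequence} is a sequence $(\theta_n)_{n\geq1}$ of pairwise distinct injections from $I$ into $I$, different from the identity, such that for $j\geq1$ and $1\leq m_1<\dots<m_j<n$,
\begin{equation}\label{schreier}
\theta_n\circ\theta_{m_j}\circ\dots\circ\theta_{m_1}=\theta_{m_j}\circ\dots\circ\theta_{m_1}\ \Longleftrightarrow\ j>m_1.
\end{equation}

\begin{lem}\label{theta}
There is a Schreier sequence whose terms have co-infinite ranges, with the following property. If $I_0\subseteq I$ is finite and $n$ is large enough, then each $i\in I_0$ either is fixed by $\theta_n$, or satisfies $i\notin\theta_n[I]$ and $\theta_n(i)\notin I_0$.
\end{lem}

\begin{proof}
Call a word \emph{$n$-final} if it ends with a block $m_1\dots m_j$ such that $m_1<\dots<m_j<n$ and $j>m_1$. Put $\theta_n(w):=w$ if $w$ is $n$-final, and $\theta_n(w):=wn$ otherwise. As $wn$ is not $n$-final, $\theta_n$ is injective. It sends $\emptyset$ to $(n)$, and its range omits the words $(k)$ with $k>n$. The last property holds once $n$ exceeds all the letters occurring in $I_0$.

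Let $\Theta:=\theta_{m_j}\circ\dots\circ\theta_{m_1}$, and suppose that $j>m_1$. If some factor fixes its argument in the computation of $\Theta(w)$, then so do the later factors and $\theta_n$. Otherwise $\Theta(w)=wm_1\dots m_j$ is $n$-final. So $\theta_n\circ\Theta=\Theta$. If $j\leq m_1$, no initial segment of $m_1\dots m_j$ is final for any index. Then $\Theta(\emptyset)=m_1\dots m_j$, and $\theta_n$ moves this word.
\end{proof}

Let $\YY$ be the space of injections from $I$ into $2^\omega$, a dense $G_\delta$ subset of $(2^\omega)^I$. For $y\in\YY$, the equality $y\circ\theta=y\circ\theta'$ implies $\theta=\theta'$. If $\theta$ is injective, then $y\mapsto y\circ\theta$ is continuous and open on $\YY$, because nonempty open subsets of $2^\omega$ are uncountable.

We now define the invariant. Let $Q$ be the group of eventually zero sequences, acting on $2^\omega$ by addition modulo $2$. Let $V\subseteq2^\omega$ be nonempty and open. A \emph{step relation} on $V$ is a set $\Sigma\subseteq V^2$ of \emph{steps} $(y,y+\gamma)$, with $\gamma\in Q$, such that each set $\{y\mid(y,y+\gamma)\in\Sigma\}$ is open, and $\Sigma$ meets $W^2$ for each nonempty open $W\subseteq V$. A property holds for \emph{almost all steps near $y$} if, for some neighbourhood $W$ of $y$, it holds for all steps $(z,z+\gamma)\in W^2$ with $z$ outside some meager set. For $y\in V$, such steps always exist.

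For a function $g$ on $2^\omega$ and $\gamma\in Q$, put $g_\gamma(z):=g(z+\gamma)$. For $y\in V$, define
$$\begin{array}{lcl}
\cR_0(g,y)&\Leftrightarrow&g(z+\gamma)=g(z)\text{ for almost all steps }(z,z+\gamma)\text{ near }y,\\[2pt]
\cR_{k+1}(g,y)&\Leftrightarrow&\cR_k(g_\gamma,z)\text{ for almost all steps }(z,z+\gamma)\text{ near }y.
\end{array}$$
By induction, for fixed $\Sigma$, $\cR_k(g,y)$ depends only on the equivalence relation $g(z)=g(z')$, restricted to a comeager subset of a neighbourhood of $y$. Let $E(g,\Sigma)$ be the set of $k\geq1$ such that, for some $\gamma\in Q$, nonmeager many $y$ satisfy
$$(y,y+\gamma)\in\Sigma,\qquad\cR_k(g_\gamma,y),\qquad\neg\cR_{k-1}(g_\gamma,y).$$

\begin{lem}\label{rank}
Let $\Sigma$ be a step relation on $V$, $g$ a function on $2^\omega$, $(\theta_n)$ a Schreier sequence, and $M\subseteq\omega_+$. Let $\Omega$ be a $Q$-invariant dense $G_\delta$ set, and $h:V\cap\Omega\to\YY$ a continuous map with $h(y)=h(z)\Leftrightarrow g(y)=g(z)$. Assume that each step $(y,z)\in\Omega^2$ satisfies $h(z)=h(y)\circ\theta_n$ for some $n\in M$, called its \emph{index}. Then, after shrinking $\Omega$, the following hold.

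\smallskip\noindent (a) For fixed $\gamma$, the index of the step $(y,y+\gamma)$ is locally constant in $y\in\Omega$. For $y\in V\cap\Omega$ and $m\in\omega$, all steps in $\Omega^2$ close enough to $(y,y)$ have index greater than $m$.

\noindent (b) If the step $(y,y+\gamma)\in\Omega^2$ has index $n$, then $\cR_k(g_\gamma,y)\Leftrightarrow k\geq n$. Moreover, $\cR_k(g,y)$ fails for all $k$ and all $y\in V\cap\Omega$.

\noindent (c) $E(g,\Sigma)$ is an infinite subset of $M$.
\end{lem}

\begin{proof}
(a) The index is unique. The set of $y\in\Omega$ such that $(y,y+\gamma)$ is a step of index $n$ is locally closed in $\Omega$, so its boundary is nowhere dense. Remove from $\Omega$ all $Q$-translates of these boundaries. The second assertion holds because $(h(y),h(y))$ lies outside the closed graphs of the maps $x\mapsto x\circ\theta_n$, $n\leq m$.

(b) We prove the following by induction on $k$. Let $y\in V\cap\Omega$, $\delta\in Q$, $m_1<\dots<m_j$ and $\Theta:=\theta_{m_j}\circ\dots\circ\theta_{m_1}$. Assume that $z+\delta\in V$ and $h(z+\delta)=h(z)\circ\Theta$ for all $z\in\Omega$ near $y$. Then
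$$\cR_k(g_\delta,y)\ \Longleftrightarrow\ j+k>m_1.$$
Let $(z,z+\gamma)\in\Omega^2$ be a step close enough to $(y,y)$. Its index $n$ exceeds $m_j$, and for $z'\in\Omega$ near $z$,
$$h(z'+\gamma+\delta)=h(z'+\gamma)\circ\Theta=h(z')\circ\theta_n\circ\Theta.$$
By (\ref{schreier}), $g_\delta(z+\gamma)=g_\delta(z)$ if and only if $j>m_1$. This settles the case $k=0$. By the induction hypothesis, $\cR_k(g_{\delta+\gamma},z)$ holds if and only if $j+1+k>m_1$. This settles the case $k+1$.

The case $j=1$ is the first assertion of (b). Now $\cR_0(g,y)$ fails because $\theta_n\neq\mathrm{Id}$, and $\cR_{k+1}(g,y)$ fails because the steps near $y$ have index greater than $k$.

(c) By (a) and (b), $E(g,\Sigma)$ is the set of indices of the steps in $\Omega^2$, and this set is unbounded.
\end{proof}

We apply this first to graphs. A \emph{digraph} is an irreflexive relation on a Polish space, and a \emph{graph} is here a symmetric digraph. Call an analytic digraph \emph{large} if it has no Borel coloring with countably many colors. The dichotomy of Kechris, Solecki and Todor\v cevi\'c [KST], in the form of Theorem 1.1 of [LZe], says that every large digraph receives a continuous homomorphism from $\mathbb G_0:=\{(s_n0\gamma,s_n1\gamma)\mid n\in\omega,\ \gamma\in2^\omega\}$. Here $s_n\in2^n$, and every binary word is extended by some $s_n$. Note that $\mathbb G_0$ is a step relation on $2^\omega$. With $(\theta_n)$ as in Lemma \ref{theta} and $M\subseteq\omega_+$, put
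$$\DD_M:=\{(y,y\circ\theta_n)\mid y\in\YY,\ n\in M\},\qquad\HH_M:=\DD_M\cup\DD_M^{-1}.$$

\begin{thm}\label{graphs}
(a) If $M$ is infinite, then $\HH_M$ is a large $F_\sigma$ graph.

\noindent (b) If a large digraph has injective Borel homomorphisms to $\HH_M$ and to $\HH_{M'}$, then $M\cap M'$ is infinite.

\noindent (c) Order the large graphs, or the large digraphs, by injective Borel homomorphisms, or by injective continuous ones. Then every basis has size $2^{\aleph_0}$, and no basis is an antichain.
\end{thm}

\begin{proof}
(a) In a countable Borel coloring, some color is comeager in a nonempty basic open set $U=\{y\mid\forall i\in I_0\ \ y(i)\in U_i\}$. For large $n\in M$, Lemma \ref{theta} gives $y\in U$ with $y\circ\theta_n\in U$. Since $y\mapsto y\circ\theta_n$ is continuous and open, we can choose $y$ so that both points have that color, which is absurd.

(b) Let $w,w'$ be the homomorphisms. Split the digraph into four analytic parts, according to the orientations of the two images of an edge. One part $B$ is large. Reversing it if necessary, we may assume that $w$ sends $B$ into $\DD_M$. Let $g$ be a continuous homomorphism from $\mathbb G_0$ to $B$. The maps $h:=w\circ g$ and $h':=w'\circ g$ are continuous on a $Q$-invariant dense $G_\delta$ set $\Omega$, and Lemma \ref{rank} applies to $h$. If $w'$ sends $B$ into $\DD_{M'}$, it also applies to $h'$, and $E(g,\mathbb G_0)$ is an infinite subset of $M\cap M'$.

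Suppose that $w'$ sends $B$ into $\DD_{M'}^{-1}$. Baire's theorem gives $\gamma,n,n'$ and a nonempty open set $W$ such that, for $y\in W\cap\Omega$, $(y,y+\gamma)$ is a step, $h(y+\gamma)=h(y)\circ\theta_n$ and $h'(y)=h'(y+\gamma)\circ\theta_{n'}$. Then $g$ and $g_\gamma$ induce the same equivalence relation on $W\cap\Omega$. So $\cR_n(g,y)\Leftrightarrow\cR_n(g_\gamma,y)$ on $W$, contradicting Lemma \ref{rank}(b).

(c) The first assertion follows from (a) and (b), by letting $M$ range over an almost disjoint family of size $2^{\aleph_0}$. The members of an antichain basis are minimal. So it remains to show that a large digraph $B$ with an injective Borel homomorphism $w$ to $\HH_{\omega_+}$ is not minimal.

As in (b), take a continuous homomorphism $g$ from $\mathbb G_0$ to $B$ or to $B^{-1}$ such that Lemma \ref{rank} applies to $w\circ g$. For each basic open set $W$, the steps in $(W\cap\Omega)^2$ have infinitely many indices. Choose disjoint sets $M_0,M_1$ which both meet each of these countably many sets of indices. Put $B_\varepsilon:=B\cap(w\times w)^{-1}(\HH_{M_\varepsilon})$; this is a graph if $B$ is. By Lemma \ref{rank}(a), any set comeager in some $W$ contains both ends of a step with index in $M_\varepsilon$. So $B_0$ and $B_1$ are large. By (b), $B$ cannot be below both of them.
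\end{proof}

We return to pairs. The next closure property is known (see [CMM]); we include a proof.

\begin{lem}\label{openmod}
If $\Gamma\not\subseteq\Del2$, $A\in\Gamma$ and $U$ is open, then $A\cup U$ and $A\setminus U$ are in $\Gamma$.
\end{lem}

\begin{proof}
By duality and the extension property, it is enough to treat $A\cup U$ in $\omega^\omega$. Write $A=\varphi^{-1}(D')$, with $D'$ complete and $\varphi$ continuous. Let $T$ be the tree $\{s\mid D'\cap N_s\notin\Del2\}$, and $H:=\varphi^{-1}([T])\setminus U$. Outside the closed set $H$, the set $A\cup U$ is locally $\Del2$, hence $\Del2$. If $H=\emptyset$, Wadge's lemma concludes. Otherwise, partition $\neg H$ into the sets $N_w$, where $w$ is minimal with $N_w\cap H=\emptyset$. Pick $x_w\in H$ extending the predecessor of $w$, and put $s_w:=\varphi(x_w)\,|\,|w|\in T$. By Wadge's lemma, there is a continuous map from $N_w$ into $N_{s_w}$ reducing $A\cup U$ to $D'$. These maps and $\varphi|H$ combine into a continuous reduction of $A\cup U$ to $D'$.
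\end{proof}

\begin{lem}\label{colors}
If $\Gamma$ is not stable, there are disjoint invariant Borel sets $C_0,C_1\subseteq K$ such that

\smallskip\noindent (1) no $\Gamma$ set contains $C_0$ and misses $C_1$;

\noindent (2) if $\varphi:K\to C_0\cup C_1$ is continuous and $\varphi^{-1}(\{s\})$ is open for each $s\in\omega^{<\omega}$, then $\varphi^{-1}(C_0)\in\Gamma$.
\end{lem}

\begin{proof}
If $\Gamma\subseteq\Del2$, let $C_\varepsilon$ be the set of finite sequences whose length has parity $\varepsilon$. Both sets are dense, which gives (1), and in (2) the preimage is clopen. Otherwise, let $C_0\notin\Gamma$ be one of the sets $C^\pm$ of Lemma \ref{stable}, and $C_1:=K\setminus C_0$. In (2), the set $U:=\varphi^{-1}(\omega^{<\omega})$ is open, and $\varphi^{-1}(C_0)$ has a $\Gamma$ trace on $K\setminus U$. So it equals $A\cup U$ or $A\setminus U$ for some $A\in\Gamma$, and Lemma \ref{openmod} applies.
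\end{proof}

We next build systems carrying a Schreier sequence around each of their graphs.

\begin{lem}\label{example}
Let $M\subseteq\omega_+$ be infinite. There is a separated system in a product $\XX\times\YY$ with the following property. For each $s$ there are a continuous map $\psi_s:\XX\to\YY$ and a Schreier sequence $(\theta^s_m)$ such that, for $(x,y)\in F\cap R_s$,
$$\psi_s(x)=y\ \text{ if }(x,y)\in G_s,\qquad\psi_s(x)=y\circ\theta^s_m\text{ for some }m\in M\ \text{ if }(x,y)\notin G_s.$$
\end{lem}

\begin{proof}
For $t\in\omega_+^{<\omega}$ we define an infinite set $I_t\subseteq I$ and a Schreier sequence $(\theta_{t,m})_m$. Put $I_\emptyset:=I$. Given $I_t$, transport the sequence of Lemma \ref{theta} to $I_t$ by a bijection, and extend its terms by the identity on $I\setminus I_t$. This defines $(\theta_{t,m})_m$. Put $I_{tm}:=I\setminus\theta_{t,m}[I]\subseteq I_t$.

Let $J:=\omega_+^{<\omega}\times I$, and define injections $\iota_t:I\to J$ by
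$$\iota_\emptyset(i):=(\emptyset,i),\qquad\iota_{tm}\circ\theta_{t,m}:=\iota_t,\qquad\iota_{tm}(i):=(tm,i)\text{ for }i\in I_{tm}.$$
Then $\iota_{tm}$ agrees with $\iota_t$ outside $I_t$. So if $t'\supseteq tm$, then $\iota_{t'}$ agrees with $\iota_{tm}$ outside $I_{tm}$, that is,
\begin{equation}\label{iota}
\iota_{t'}\circ\theta_{t,m}=\iota_t.
\end{equation}
Let $\XX$ be the space of injections from $J$ into $2^\omega$. Let $L_t\subseteq\XX\times\YY$ be the graph of the continuous open map $x\mapsto x\circ\iota_t$. As $\iota_{tm}\neq\iota_t$, the sets $L_{tm}$ and $L_t$ are disjoint.

An open set meeting $L_t$ meets $L_{tm}$ for all large $m$. Indeed, consider a basic neighbourhood of $(x,x\circ\iota_t)$, involving finite sets of coordinates $J_0\subseteq J$ and $I_0\subseteq I$, with $\iota_t[I_0]\subseteq J_0$. For large $m$ and $i\in I_0$, either $\iota_{tm}(i)=\iota_t(i)$ or $\iota_{tm}(i)=(tm,i)\notin J_0$. So we can change $x$ outside $J_0$ to get a point of $L_{tm}$ in that neighbourhood.

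We construct the system with $G_s=L_{t(s)}\cap R_s$, starting from $t(\emptyset):=\emptyset$ and $R_\emptyset:=\XX\times\YY$. Given $G_s$, take a spread sequence $(z_n)$ in it, and proceed by induction on $n$. The set $R_s\cap B(z_n,2^{-|s|-n-1})\setminus\bigcup_{k<n}R_{sk}$ is an open neighbourhood of $z_n$, so it meets $L_{t(s)m}$ for some $m\in M$. Put $t(sn):=t(s)m$. In this neighbourhood, choose a clopen rectangle $R_{sn}=U\times V$ which meets $L_{t(sn)}$ and misses $G_s$. Shrink $V$ so that it lies in the image of $U$; then $G_{sn}$ is elementary.

Put $\psi_s(x):=x\circ\iota_{t(s)}$ and $\theta^s_m:=\theta_{t(s),m}$. Let $t(sn)=t(s)m$. By (\ref{iota}), the closed condition $\psi_s(x)=y\circ\theta^s_m$ holds on $G_{s'}$ for all finite $s'\supseteq sn$, hence on $F\cap R_{sn}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{size}(b)]
Take $C_0,C_1$ from Lemma \ref{colors}. For infinite $M\subseteq\omega_+$, let $\mathbb A_M$ be the pair $(F_{C_0},F_{C_1})$ in the system of Lemma \ref{example}. It is made of Borel sets, and it is $\Gamma$-inseparable by Lemma \ref{copy}(c). We prove the following.
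\begin{quote}
For each $\Gamma$-inseparable pair $(B_0,B_1)$ there is a countable family $\mathcal E$ of infinite sets such that $M$ contains a member of $\mathcal E$ whenever $(B_0,B_1)$ has a homomorphism to $\mathbb A_M$ made of Borel injections.
\end{quote}
This is enough. If $M$ ranges over an almost disjoint family of size $2^{\aleph_0}$, then each member of a basis is below only countably many of the $\mathbb A_M$.

Fix an invariant set $C\in\check\Gamma\setminus\Gamma$ and a continuous homomorphism $(f,g)$ from $(\bF_C,\bF_{K\setminus C})$ to $(B_0,B_1)$. For an edge $(a,a')\in\cT$, let $\delta\in Q$ be such that $a'\gamma+\delta=a\gamma$ for all $\gamma$, and put
$$\Sigma_{a,a'}:=\{(y,z)\in N_{a'}^2\mid y+z\in Q,\ \ (z+\delta,y)\in\bF,\ \ g(y)\neq g(z)\}.$$
For $\gamma\in Q$, the set $\{y\mid(y,y+\gamma)\in\Sigma_{a,a'}\}$ is open, since a point of $\bF$ whose coordinates eventually agree lies in some $\bG_t$ with $t$ finite. Let $\mathcal E$ consist of the infinite sets of the form $E(g,\Sigma_{a,a'})$, where $\Sigma_{a,a'}$ is a step relation on $N_{a'}$.

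Let $u,v$ be Borel injections forming a homomorphism from $(B_0,B_1)$ to $\mathbb A_M$. Put $f':=u\circ f$ and $h:=v\circ g$. These maps are continuous on a $Q$-invariant dense $G_\delta$ set $\Omega$. The map $\Phi:=f'\times h$ sends $\bF\cap\Omega^2$ continuously into $F_{C_0}\cup F_{C_1}$. For $s\in\omega^{<\omega}$, let $P_s:=\bF\cap\Omega^2\cap\Phi^{-1}(G_s)$. This set is closed in $\bF\cap\Omega^2$; let $\partial P_s$ be its boundary in that space.

Suppose that each $\partial P_s$ is nowhere dense in each $\bG_t\cap\Omega^2$, $t\in\omega^{<\omega}$. Apply Lemma \ref{copy}(b) to the standard system and to $P:=(\bF\cap\Omega^2)\setminus\bigcup_s\partial P_s$, getting $\zeta$. The map $\varphi:=\pi\circ\Phi\circ\zeta$ from $K$ to $C_0\cup C_1$ is continuous, and each $\varphi^{-1}(\{s\})=\zeta^{-1}(P_s\setminus\partial P_s)$ is open. By Lemma \ref{colors}(2), $C=\varphi^{-1}(C_0)$ is in $\Gamma$, which is absurd.

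So there are $s$ and an edge $(a,a')$ such that $(y+\delta,y)\in\partial P_s$ for all $y\in N_{a'}\cap\Omega$. Extending the edge, we may assume that $\Phi$ sends $(N_a\times N_{a'})\cap\Omega^2$ into $R_s$. For $z\in N_{a'}\cap\Omega$ we have $\psi_s(f'(z+\delta))=h(z)$. Now let $y,z\in N_{a'}\cap\Omega$ satisfy $(z+\delta,y)\in\bF$. Lemma \ref{example}, applied to $\Phi(z+\delta,y)$, gives
\begin{equation}\label{alt}
\begin{array}{ll}
h(z)=h(y)&\text{if }(z+\delta,y)\in P_s,\\[2pt]
h(z)=h(y)\circ\theta^s_m\neq h(y)\text{ for some }m\in M\quad&\text{otherwise.}
\end{array}
\end{equation}
As $v$ is injective, $h$ and $g$ induce the same equivalence relation.

Let $W\subseteq N_{a'}$ be nonempty and open. The set $(W+\delta)\times W$ meets $\partial P_s$, so it meets the relatively open set $(\bF\cap\Omega^2)\setminus P_s$. The union of the $\bG_t\cap\Omega^2$, $t\in\omega^{<\omega}$, is dense in $\bF$. So this intersection contains a point $(z+\delta,y)$ with $y+z\in Q$. By (\ref{alt}), $(y,z)\in\Sigma_{a,a'}\cap W^2$. Thus $\Sigma_{a,a'}$ is a step relation. By (\ref{alt}) again, Lemma \ref{rank} applies to it, with the Schreier sequence $(\theta^s_m)$. Hence $E(g,\Sigma_{a,a'})$ is an infinite subset of $M$, and it belongs to $\mathcal E$.
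\end{proof}

If $\Gamma\subseteq\Del2$, both sets of $\mathbb A_M$ have countable vertical sections. If $\Gamma=\Pii2$, Lemma \ref{colors} also holds with $C_0:=\omega^{<\omega}$ and $C_1:=\omega^\omega$, and then the first set of $\mathbb A_M$ has countable vertical sections. So, for the classes of [L1], continuum many injective tests are already needed for the pairs whose first set has countable vertical sections.

\section{References.}

Statements in [L4] and [LZe] are numbered as in the arXiv versions.\medskip

\noindent [CMM]\ \ R. Carroy, A. Medini and S. M\"uller, {\it Constructing Wadge classes,} Bull. Symb. Log. 28 (2022), 207--257; arXiv:1907.07612

\noindent [K]\ \ A. S. Kechris, {\it Classical descriptive set theory,} Springer-Verlag, 1995

\noindent [KM]\ \ A. S. Kechris and A. S. Marks, {\it Descriptive graph combinatorics,} preprint (Problem 3.39 in the version cited in [LZe])

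\noindent [KST]\ \ A. S. Kechris, S. Solecki and S. Todor\v cevi\'c, {\it Borel chromatic numbers,} Adv. Math. 141 (1999), 1--44

\noindent [L1]\ \ D. Lecomte, {\it Classes de Wadge potentielles des bor\'eliens \`a coupes d\'enombrables,} C. R. Acad. Sci. Paris 317, S\'erie 1 (1993), 1045--1048; arXiv:0710.0132

\noindent [L2]\ \ D. Lecomte, {\it Uniformisations partielles et crit\`eres \`a la Hurewicz dans le plan,} Trans. Amer. Math. Soc. 347 (1995), 4433--4460; arXiv:0710.0131

\noindent [L3]\ \ D. Lecomte, {\it On minimal non potentially closed subsets of the plane,} Topology Appl. 154 (2007), 241--262

\noindent [L4]\ \ D. Lecomte, {\it Potential Wadge classes,} Mem. Amer. Math. Soc. 221 (2013), no. 1038; arXiv:1002.1455

\noindent [LZa]\ \ D. Lecomte and R. Zamora, {\it Injective tests of low complexity in the plane,} arXiv:1507.05015

\noindent [LZe]\ \ D. Lecomte and M. Zelen\'y, {\it Analytic digraphs of uncountable Borel chromatic number under injective definable homomorphism,} arXiv:1811.04738

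\noindent [S]\ \ J. R. Steel, {\it Analytic sets and Borel isomorphisms,} Fund. Math. 108 (1980), 83--88

\end{document}
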